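\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Equations in arbitrarily many singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove forms of the Andr\'e--Oort conjecture for $\C^n$ whose bounds do not depend on $n$. Let $V\subset\C^n$ be defined over $\Q$ by equations of degree at most $d$. We show that a CM-point of $V$ with at most $k$ coordinates for each CM field lies on a special subvariety of $V$ whose complexity is bounded in terms of $d$ and $k$ alone. For a relation $\alpha_1x_1^m+\dots+\alpha_nx_n^m\in\Q$ among distinct singular moduli, it is enough that at most $k$ of them have the same discriminant. The discriminants are then $O_\epsilon(k^{10+\epsilon})$, effectively and uniformly in $n$, $m$ and $\alpha_i\in\Q^\times$. Without this hypothesis they are $O_\epsilon(n^{6+\epsilon})$.
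\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\h$ for the upper half plane and $j\colon\h\to\C$ for Klein's modular invariant. The values of $j$ at imaginary quadratic points are called singular moduli. A singular modulus $x=j(\tau)$ has a CM field $\Q(\tau)$ and a discriminant, namely that of the endomorphism ring of $\C/(\Z+\Z\tau)$. We refer to \cite{Cox} for the classical theory.

A point of $\C^n$ whose coordinates are all singular moduli is a CM-point. Up to the order of the coordinates, a special subvariety of $\C^n$ is a product of singular moduli and of curves
\[\{(j(g_1z),\dots,j(g_lz)):z\in\h\},\qquad g_1,\dots,g_l\in\mathrm{GL}_2^+(\Q).\]
Any two coordinates on such a curve satisfy one of the modular equations $\Phi_N=0$. The \emph{complexity} of a special subvariety is the maximum of these levels $N$ and of the absolute values of the discriminants of its constant coordinates.

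Pila \cite{Pila} proved the Andr\'e--Oort conjecture for $\C^n$: the CM-points on a subvariety $V$ lie on finitely many special subvarieties of $V$. His theorem is uniform, in that the complexities are bounded in terms of $n$, the degree of $V$ and the degree of a field of definition. Effective versions were found for curves \cite{Kuhne12,BMZ}, for linear varieties \cite{BK} and for certain hypersurfaces \cite{Binyamini}. An effective form of the more general Zilber--Pink conjecture has recently been announced \cite{OAIZP}; we make no use of it.

Sums of powers have received particular attention. Fowler \cite{Fowler23} found all singular moduli with $\pm x_1^m\pm x_2^m\pm x_3^m\in\Q$, and went on to treat $n$ terms in \cite{Fowler24,Fowler26}. By \cite{Fowler26}, if distinct singular moduli of discriminants $\Delta_i$ satisfy $\alpha_1x_1^m+\dots+\alpha_nx_n^m=\beta$, where $\beta$ and the non-zero $\alpha_i$ lie in a number field of degree $\delta$, then
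\begin{equation}\label{eq:fowler}
\lvert\Delta_i\rvert^{1/2}\le\exp\big(10^{33}10^{13n}(\delta!)^{12}m^4\big).
\end{equation}

The bounds of Pila and Fowler grow with $n$, and they must. The $h$ singular moduli of a given discriminant have a rational sum $\beta$, and the hyperplane $X_1+\dots+X_h=\beta$ contains no special subvarieties other than points (see \cite[\S2.3]{Fowler26}). In this example, however, all the coordinates are conjugate. We show that it is the number of related coordinates which matters, and not the dimension.

\begin{thm}\label{thm:AO}
Let $d,k,\delta\in\Z_{>0}$. There is a constant $c=c(d,k,\delta)$ with the following property. Let $F$ be a number field of degree at most $\delta$, let $n$ be arbitrary, and let $V\subset\C^n$ be defined by polynomials of total degree at most $d$ with coefficients in $F\Qab$. Let $x\in V$ be a CM-point such that at most $k$ of its coordinates have any given CM field. Then $x$ lies on a special subvariety $Z\subset V$ of complexity at most $c$.
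\end{thm}

Taking $k=n$ gives back the uniform Andr\'e--Oort theorem. For large $n$ the conclusion is of a different kind. The variety $Z$ has at most $kc$ constant coordinates, so a single such CM-point forces $V$ to contain a special subvariety of dimension at least $n/k-c$. For $k=1$, the theorem says that singular moduli with distinct CM fields and discriminants exceeding $c$ in absolute value satisfy no non-trivial equation of degree at most $d$ over $F\Qab$, however many of them there are.

For sums of powers we prove more. Arbitrarily many terms may share a CM field, the exponent is unrestricted, and the bound is polynomial.

\begin{thm}\label{thm:sum}
Let $F$ be a number field of degree at most $\delta$, and let $k,m,n\in\Z_{>0}$. Let $x_1,\dots,x_n$ be distinct singular moduli of discriminants $\Delta_1,\dots,\Delta_n$, at most $k$ of which have any given discriminant. Suppose that
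\[\alpha_1x_1^m+\dots+\alpha_nx_n^m\in F\Qab\]
for some non-zero $\alpha_1,\dots,\alpha_n\in F\Qab$. Then, for every $\epsilon>0$,
\[\max_i\lvert\Delta_i\rvert\le c(\delta,\epsilon)\,k^{10+\epsilon}.\]
\end{thm}

We deduce Theorem~\ref{thm:sum} from the next result, which holds over any field. It plays the role for singular moduli that the theorems of Mann \cite{Mann} and of Dvornicich and Zannier \cite{DZ} play for roots of unity.

\begin{thm}\label{thm:short}
Let $F$ be a subfield of $\C$, and let $k,m,n\in\Z_{>0}$. Let $x_1,\dots,x_n$ be distinct singular moduli, at most $k$ of which have any given discriminant, numbered so that $\lvert\Delta_1\rvert$ is maximal. Suppose that $\alpha_1x_1^m+\dots+\alpha_nx_n^m\in F$ for some $\alpha_1,\dots,\alpha_n\in F^\times$. Then, for every $\epsilon>0$,
\[[F(x_1):F]\le c(\epsilon)\,kn^2\lvert\Delta_1\rvert^\epsilon.\]
\end{thm}

One may always take $k=n$. This replaces \eqref{eq:fowler} by a polynomial bound which does not involve $m$.

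\begin{cor}\label{cor:poly}
In Theorem~\ref{thm:short}, suppose that $[F\Qab:\Qab]\le\delta$. Then
\[\max_i\lvert\Delta_i\rvert\le c(\epsilon)\,(\delta n^3)^{2+\epsilon}.\]
\end{cor}

Finally, we treat products. Pila and Tsimerman \cite{PT} proved that, for each $n$, there are only finitely many minimal multiplicatively dependent $n$-tuples of non-zero singular moduli. For $n=3$ there are explicit results in \cite{Fowler23,BGT}. Here too the dependence on $n$ can be removed.

\begin{thm}\label{thm:prod}
Let $F$ be a number field of degree at most $\delta$. Let $x_1,\dots,x_n$ be distinct non-zero singular moduli, at most $k$ of which have any given CM field. If $x_1^{m_1}\cdots x_n^{m_n}\in F\Qab$ for some non-zero integers $m_i$, then $\max_i\lvert\Delta_i\rvert\le c(k,\delta)$.
\end{thm}

All these results are unconditional. The constants in Theorems~\ref{thm:sum} and~\ref{thm:short} and Corollary~\ref{cor:poly} are effective, because Siegel's class number bound is now effective \cite{OAISiegel,Kerr}. The constants in Theorems~\ref{thm:AO} and~\ref{thm:prod} come from applying \cite{Pila} and \cite{PT} in a bounded number of variables, and we do not estimate them.

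We have not found the best exponents. The exponent of $\delta$ in Corollary~\ref{cor:poly} is optimal, as the case $n=1$, $F=\Q(x_1)$ shows. For $k$ and $n$ we obtain $10$ and $6$, and can only show that neither may be lowered below $4$ (Proposition~\ref{prop:lower}). We also do not know whether Theorem~\ref{thm:AO} has an analogue under the weaker hypothesis of Theorem~\ref{thm:sum}, except for equations in separated variables (Corollary~\ref{cor:hecke}).

The proof of Theorem~\ref{thm:AO} starts from the fact that a ring class field meets the compositum of $r$ ring class fields of other quadratic fields in an extension whose exponent is a power of $2$. This is due to Andr\'e \cite{Andre} and Edixhoven \cite{Edixhoven} for $r=1$, and to K\"uhne \cite{Kuhne21} in general; see \cite{RS} for a related argument with Heegner points. K\"uhne's exponent grows with $r$, so it is of no direct use when $n$ is unbounded. We show instead that an equation of bounded degree survives conjugating the coordinates of one CM field at a time, whether or not this is done by an automorphism of $\Qbar$. For Theorem~\ref{thm:short} we bound the heights of the coefficients by Cramer's rule, an idea taken from Fowler \cite[\S2.1]{Fowler26}, and then examine a random conjugate in which $x_1$ is as large as possible. For Theorem~\ref{thm:sum} we use the uncertainty principle on the class group to extract a short relation from a long one.

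Section~\ref{sec:background} collects the facts we need, and Section~\ref{sec:conj} contains the conjugation argument. We prove Theorems~\ref{thm:AO} and~\ref{thm:prod} in Section~\ref{sec:AO}, Theorem~\ref{thm:short} and Corollary~\ref{cor:poly} in Section~\ref{sec:short}, and Theorem~\ref{thm:sum} in Section~\ref{sec:sum}. Section~\ref{sec:cor} gives two applications and the lower bound.

\section{Background}\label{sec:background}

We regard $\Qbar$ as a subfield of $\C$, and write $G_N=\Gal(\Qbar/N)$ for $N\subset\Qbar$. The number of prime divisors of an integer $u$ is $\omega(u)$, and its number of positive divisors is $\tau(u)$. We use freely that $\tau(u)\ll_\epsilon\lvert u\rvert^\epsilon$ and $C^{\omega(u)}\ll_{C,\epsilon}\lvert u\rvert^\epsilon$.

\subsection{Basic properties of singular moduli}

Let $\Cl(\Delta)$ be the class group of the order of discriminant $\Delta$, and $h(\Delta)$ its order. The singular moduli of discriminant $\Delta$ are algebraic integers and form a single Galois orbit of size $h(\Delta)$. We have
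\begin{equation}\label{eq:siegel}
\lvert\Delta\rvert^{1/2-\epsilon}\ll_\epsilon h(\Delta)\ll_\epsilon\lvert\Delta\rvert^{1/2+\epsilon}.
\end{equation}
The lower bound is Siegel's theorem. It is effective by the exclusion of Landau--Siegel zeros \cite{OAISiegel,Kerr}, and we use that result for no other purpose. Genus theory \cite[\S3]{Cox} gives
\begin{equation}\label{eq:genus}
[\Cl(\Delta):\Cl(\Delta)^2]\le2^{\omega(\Delta)}.
\end{equation}

\subsection{Bounds on singular moduli}

A singular modulus $x$ of discriminant $\Delta$ equals $j((b+\sqrt\Delta)/2a)$ for a unique reduced primitive positive definite form $(a,b,c)$ of discriminant $\Delta$. Put $a(x)=a$ and $\rho=\lvert\Delta\rvert^{1/2}$, so that $a\le\rho$. Exactly one singular modulus of each discriminant has $a(x)=1$; it is called \emph{dominant}. By \cite[Lemma~1]{BMZ}, the numbers $\lvert x\rvert$ and $e^{\pi\rho/a}$ differ by at most $2079$. Hence
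\begin{equation}\label{eq:upper}
\log^+\lvert x\rvert\le\pi\rho/a(x)+8,
\end{equation}
and, if $x$ is dominant and $\rho\ge3$,
\begin{equation}\label{eq:lower}
\log\lvert x\rvert\ge\pi\rho-1.
\end{equation}
Let $\hgt$ denote the absolute logarithmic height. The following estimate is well known.

\begin{lem}\label{lem:height}
A singular modulus $x$ of discriminant $\Delta$ has $\hgt(x)\ll_\epsilon\lvert\Delta\rvert^\epsilon$.
\end{lem}

\begin{proof}
The congruence $b^2\equiv\Delta\bmod4a$ has $O(2^{\omega(a)}\gcd(a,\Delta))$ solutions, and
\[\sum_{a\le\rho}\gcd(a,\Delta)/a\le\tau(\Delta)(1+\log\rho).\]
So the sum of $1/a(x')$ over the conjugates $x'$ of $x$ is $O_\epsilon(\rho^\epsilon)$. Since $x$ is an algebraic integer, the claim follows from \eqref{eq:upper} and \eqref{eq:siegel}.
\end{proof}

\subsection{Fields generated by singular moduli}\label{subsec:fields}

Let $K$ be an imaginary quadratic field of discriminant $D$. A singular modulus $x$ with CM field $K$ has discriminant $Df^2$, where $f$ is its conductor, and $K(x)$ is the ring class field $K[f]$. The group $\Gal(K[f]/K)\cong\Cl(Df^2)$ acts simply transitively on the singular moduli of discriminant $Df^2$. Put
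\[L_K=\bigcup_fK[f],\qquad\mathcal G_K=\Gal(L_K/K).\]
The fields $K[f]$ and $L_K$ are Galois over $\Q$. An element of $G_\Q$ acts by conjugation on the abelian group $\mathcal G_K$; it acts trivially if it fixes $K$, and by inversion otherwise \cite[\S9]{Cox}. In particular, the image of $G_{\Qab}$ in $\mathcal G_K$ is $\mathcal G_K^2$.

For a prime $p$, let $U_p(f)$ be the unit group of $\Z_p+f(\mathcal O_K\otimes\Z_p)$. It depends only on $v_p(f)$, and decreases as $v_p(f)$ grows. Under the Artin map, $K[f]$ is the fixed field of the group of finite id\`eles $K^\times\prod_pU_p(f)$; see \cite[\S15]{Cox}. It follows that
\begin{equation}\label{eq:gcd}
K[f]\cap K[f']=K[\gcd(f,f')].
\end{equation}
It also follows that, if $f'\mid f$, then $\Gal(K[f]/K[f'])$ is generated by the images of the $U_p(f')$ with $p\mid f/f'$. Now $U_p(1)$ is the product of $\Z_p^2$ and at most two finite cyclic groups. So $\Gal(K[f]/K[f'])$ can be generated by $4\omega(f)$ elements.

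\subsection{Andr\'e--Oort in a fixed dimension}

We use Pila's theorem in the following form. The deduction is an instance of Scanlon's automatic uniformity \cite{Scanlon}.

\begin{lem}\label{lem:uniform}
Let $d,k\in\Z_{>0}$. There is a constant $c_0=c_0(d,k)$ such that any set $O$ of CM-points of $\C^r$, with $r\le k$, is covered by at most $c_0$ special subvarieties $Y$ with these properties:
\begin{enumerate}
\item every complex polynomial of degree at most $d$ which vanishes on $O$ also vanishes on $Y$;
\item the curves occurring as factors of $Y$ have complexity at most $c_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y\in\C^r$, let $\mu(y)\in\C^s$ be the vector of all monomials of degree at most $d$ in the coordinates of $y$. For $1\le t\le s$, let $W_t\subset(\C^r)^{t+1}$ be the algebraic set of those $(y_1,\dots,y_t,y)$ for which $\mu(y_1),\dots,\mu(y_t),\mu(y)$ are linearly dependent. By \cite[Theorem~1.1]{Pila}, the CM-points of $W_t$ lie on finitely many special subvarieties $S\subset W_t$. These depend only on $d,r,t$.

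We may assume that $O$ is not empty. Choose $y_1,\dots,y_t\in O$ such that the $\mu(y_i)$ form a basis of the span of $\mu(O)$. The fibre of $W_t$ over $(y_1,\dots,y_t)$ consists of the $y$ for which $\mu(y)$ lies in this span. So it contains $O$, and every polynomial as in (1) vanishes on it. The set $O$ is covered by the fibres of the varieties $S$ over the same point.

Consider one such fibre. A curve factor of $S$ which involves a coordinate of $y_1,\dots,y_t$ contributes a bounded number of points, all of them CM-points. The other curve factors are unchanged. So the fibre is a union of boundedly many special subvarieties, whose curve factors are among those of $S$.
\end{proof}

\section{Conjugating one CM field at a time}\label{sec:conj}

In this section, $d$ is a positive integer, $F$ is a finite Galois extension of $\Q$, and $E=F\Qab$. Thus $E$ is Galois over $\Q$ and contains every quadratic field. For an imaginary quadratic field $K$, define a subgroup of $\mathcal G_K$ by
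\[A_K=\{g^{4^d}\vert_{L_K}:g\in G_E\}.\]
For a finite set $S$ of imaginary quadratic fields, let $E_S$ be the compositum of $E$ and the $L_{K'}$ with $K'\in S$.

\begin{lem}\label{lem:A}
The group $A_K$ has the following properties.
\begin{enumerate}
\item It contains every $t$th power in $\mathcal G_K$, where $t=2^{2d+1}[F:\Q]$.
\item Its image in $\Gal(K[f]/K)$ has index at most $[F:\Q]2^{(2d+1)\omega(\Delta)}$, where $\Delta=Df^2$.
\item It acts trivially on $L_K\cap E_S$ whenever $K\notin S$ and $\#S\le2d$.
\end{enumerate}
\end{lem}

\begin{proof}
The image of $G_E$ in $\mathcal G_K$ is a subgroup of $\mathcal G_K^2$ of index dividing $[F:\Q]$. So $A_K$ has index dividing $[F:\Q]$ in the group of $2^{2d+1}$th powers. This gives (1), and (2) follows by \eqref{eq:genus}.

Part (3) is a variant of the result of \cite{Kuhne21}. Put $N=L_K\cap E_S$, and write abelian Galois groups additively. Restriction gives maps
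\[\Gal(E_S/E)\hookrightarrow\prod_{K'\in S}\mathcal G_{K'}\quad\text{and}\quad\Gal(E_S/E)\to\Gal(N/K),\]
which commute with the action of $G_\Q$ by conjugation. For each $K'\in S$, choose $g_{K'}\in G_\Q$ which fixes $K'$ but not $K$. The operator $\prod_{K'\in S}(1-g_{K'})$ kills every $\mathcal G_{K'}$ with $K'\in S$, and so kills $\Gal(E_S/E)$. On $\Gal(N/K)$ it is multiplication by $2^{\#S}$. Hence the image of $G_E$ in $\Gal(N/K)$ is killed by $2^{\#S}$, which divides $4^d$.
\end{proof}

By (2) and \eqref{eq:siegel}, a singular modulus $x$ with CM field $K$ and discriminant $\Delta$ satisfies
\begin{equation}\label{eq:orbit}
\#(A_Kx)\gg_{d,\epsilon}\lvert\Delta\rvert^{1/2-\epsilon}/[F:\Q].
\end{equation}

Automorphisms of several Galois extensions which agree on pairwise intersections need not extend to the compositum. They do, however, preserve additive relations.

\begin{lem}\label{lem:glue}
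Let $M$ be a $\Q$-vector space on which $G_\Q$ acts linearly with open stabilisers. Let $N_1,\dots,N_l$ be Galois extensions of $\Q$, and let $\sigma_i\in\Gal(N_i/\Q)$ be such that $\sigma_i$ and $\sigma_{i'}$ agree on $N_i\cap N_{i'}$ for all $i,i'$. Let $u_i\in M$ be fixed by $G_{N_i}$. If $\sum_iu_i=0$, then $\sum_i\sigma_iu_i=0$.
\end{lem}

\begin{proof}
The space $M$ is a union of representations of finite quotients of $G_\Q$, so it is the direct sum of its isotypic components. Let $\pi\colon M\to U$ be the equivariant projection onto one of them. Since $G_{N_i}$ is normal in $G_\Q$, it either acts trivially on $U$ or fixes no non-zero vector of $U$. In the second case $\pi(u_i)=0$.

Let $I$ be the set of $i$ for which the first case holds. If $i,i'\in I$, then $G_{N_i\cap N_{i'}}=G_{N_i}G_{N_{i'}}$ acts trivially on $U$, so $\sigma_i$ and $\sigma_{i'}$ induce the same operator on $U$. Call this operator $\sigma$ (take the identity if $I$ is empty). Then
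\[\pi\Big(\sum_i\sigma_iu_i\Big)=\sum_{i\in I}\sigma\pi(u_i)=\sigma\pi\Big(\sum_iu_i\Big)=0.\]
This holds for every $U$, which proves the lemma.
\end{proof}

For a CM-point $x$, let $x_K$ be the tuple of those coordinates which have CM field $K$. We write $x=(x_K)_K$.

\begin{prop}\label{prop:conj}
Let $x\in\C^n$ be a CM-point, and let $x'=(\gamma_Kx_K)_K$ with arbitrary $\gamma_K\in A_K$.
\begin{enumerate}
\item Let $P\in E[X_1,\dots,X_n]$, and suppose that each monomial of $P$ involves at most $d$ variables. If $P(x)=0$, then $P(x')=0$.
\item If the $x_i$ are non-zero and $\prod_ix_i^{m_i}\in E$ for some $m_i\in\Z$, then $\prod_i(x_i'/x_i)^{m_i}$ is a root of unity.
\end{enumerate}
\end{prop}

\begin{proof}
In each part, the conclusion shows that $x'$ again satisfies the hypothesis. So, by induction, we may assume that $\gamma_{K'}=1$ for all $K'$ other than one field $K$.

Let $S$ be a set of at most $2d$ imaginary quadratic fields with $K\notin S$, and put $N_S=L_KE_S$. By Lemma~\ref{lem:A}(3), there is a unique $\sigma_S\in\Gal(N_S/\Q)$ which is $\gamma_K$ on $L_K$ and the identity on $E_S$. If $S$ and $S'$ each have at most $d$ elements, then $\sigma_S$ and $\sigma_{S'}$ are restrictions of $\sigma_{S\cup S'}$, so they agree on $N_S\cap N_{S'}$.

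Each term of $P(x)$ is a product of an element of $L_K$ and an element of $E_S$, for some $S$ with $K\notin S$ and $\#S\le d$. The automorphism $\sigma_S$ sends it to the corresponding term of $P(x')$. So (1) follows from Lemma~\ref{lem:glue} with $M=\Qbar$. The same argument with $M=\Qbar^\times\otimes_\Z\Q$ gives (2).
\end{proof}

\section{The proofs of Theorems~\ref{thm:AO} and~\ref{thm:prod}}\label{sec:AO}

In both proofs we replace $F$ by its Galois closure, which has degree at most $\delta!$, and use the groups $A_K$ of Section~\ref{sec:conj}.

\subsection{Proof of Theorem~\ref{thm:AO}}

Write $x=(x_K)_K$, where $K$ runs over the CM fields of the coordinates, and put $O_K=A_Kx_K$. This is a finite set of CM-points in a space of dimension at most $k$. By Proposition~\ref{prop:conj}(1),
\begin{equation}\label{eq:grid}
\prod_KO_K\subset V.
\end{equation}

Fix $K$ and apply Lemma~\ref{lem:uniform} to $O_K$. One of the resulting special subvarieties $Y$ contains at least $\#O_K/c_0$ points of $O_K$. Suppose that the coordinate $X_i$ is constant on $Y$. The fibres of the projection $O_K\to A_Kx_i$ all have the same size, so $\#(A_Kx_i)\le c_0$. By \eqref{eq:orbit}, the discriminant of $x_i$ is bounded in terms of $d,k,\delta$. The value of $X_i$ on $Y$ is a conjugate of $x_i$, and so has the same discriminant. Together with Lemma~\ref{lem:uniform}(2), this shows that $Y$ has complexity at most some $c=c(d,k,\delta)$.

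Choose $\gamma\in A_K$ with $\gamma^{-1}x_K\in Y$, extend it to an automorphism of $\C$, and put $Z_K=\gamma Y$. Then $Z_K$ is special, contains $x_K$, and has the same complexity as $Y$. Since $\gamma O_K=O_K$, every polynomial of degree at most $d$ which vanishes on $O_K$ also vanishes on $Z_K$.

Let $P$ be one of the polynomials defining $V$. By \eqref{eq:grid}, it vanishes on $\prod_KO_K$. Giving values to all the variables except those belonging to one field $K$ leaves a complex polynomial of degree at most $d$. We may therefore replace the factors $O_K$ by $Z_K$ one after another, and $P$ continues to vanish. Hence $Z=\prod_KZ_K$ is contained in $V$. It is special, contains $x$, and has complexity at most $c$. \qed

\subsection{Proof of Theorem~\ref{thm:prod}}

Take $d=1$. Fix $i$, and let $K$ be the CM field of $x_i$. If $\#(A_Kx_i)\le k$, then \eqref{eq:orbit} bounds $\lvert\Delta_i\rvert$. Otherwise, there is some $\gamma\in A_K$ such that $\gamma x_i$ is not among $x_1,\dots,x_n$. By Proposition~\ref{prop:conj}(2), the product of the numbers $(\gamma x_l/x_l)^{m_l}$, taken over the $x_l$ with CM field $K$, is a root of unity.

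This gives a multiplicative relation among at most $2k$ distinct non-zero singular moduli, in which $\gamma x_i$ has non-zero exponent. So $\gamma x_i$ belongs to a minimal multiplicatively dependent set of at most $2k$ non-zero singular moduli. By \cite[Theorem~1.2]{PT} there are only finitely many such sets. Hence $\lvert\Delta_i\rvert$ is bounded in terms of $k$. \qed

\section{Sums of $n$ powers}\label{sec:short}

We now prove Theorem~\ref{thm:short}. Implied constants depend only on $\epsilon$. Put $\rho_i=\lvert\Delta_i\rvert^{1/2}$, $\rho=\rho_1$ and $h=h(\Delta_1)$. We may assume that $\rho\ge3$, since otherwise $x_1\in\Q$.

\subsection{Bounding the coefficients}

Put $u_1=1$ and $u_i=x_i^m$ for $2\le i\le n$. By hypothesis, $x_1^m$ lies in the $F$-span of the $u_i$. After discarding some of $x_2,\dots,x_n$, we may assume that $u_1,\dots,u_n$ are linearly independent over $F$ and that
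\begin{equation}\label{eq:rel}
x_1^m=\beta_1u_1+\dots+\beta_nu_n,\qquad\beta_i\in F.
\end{equation}

We argue as in \cite[\S2.1]{Fowler26}. There are $F$-embeddings $\sigma_1,\dots,\sigma_n$ of $F(x_1,\dots,x_n)$ into $\C$ with $\det(\sigma_lu_i)\ne0$. By Cramer's rule $\beta_i=B_i/B_0$, where $B_0,\dots,B_n$ are, up to sign, the maximal minors of the matrix with rows $\sigma_l(1,x_1^m,\dots,x_n^m)$. These minors are algebraic integers. For $\sigma\in G_\Q$ they satisfy
\[\log\max_i\lvert\sigma B_i\rvert\le\log n!+m\sum_{l=1}^n\sum_{i=1}^n\log^+\lvert\sigma\sigma_lx_i\rvert.\]
Averaging over $\sigma$ and applying Lemma~\ref{lem:height}, we obtain
\begin{equation}\label{eq:coeff}
\hgt(1:\beta_1:\dots:\beta_n)\le\log n!+mn\sum_i\hgt(x_i)\ll mn^2\rho^\epsilon.
\end{equation}
Replacing $F$ by its subfield $\Q(\beta_1,\dots,\beta_n)$ does not decrease $[F(x_1):F]$. So we may assume that $F$ is a number field. Put $e=[F(x_1):F]$, and note that $e\le h$.

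\subsection{Choosing a conjugate at random}

Let $\Omega$ be the set of $\sigma\in G_\Q$ for which $\sigma x_1$ is dominant. It is a coset of $G_{\Q(x_1)}$, and we give it the normalised Haar measure. Put
\[\lambda(\sigma)=\log\max(1,\lvert\sigma\beta_1\rvert,\dots,\lvert\sigma\beta_n\rvert).\]
This is non-negative and depends only on $\sigma\vert_F$. Its mean over all the embeddings of $F$ is at most the height in \eqref{eq:coeff}. For $\sigma\in\Omega$, the restriction $\sigma\vert_F$ is uniformly distributed over a set of
\[[F(x_1):\Q(x_1)]=[F:\Q]\,e/h\]
embeddings. So the mean of $\lambda$ over $\Omega$ is $O(mn^2\rho^\epsilon h/e)$.

Let $B=Cn^2\rho^\epsilon h/e$, where $C\ge1$ is large enough in terms of $\epsilon$. By Markov's inequality, with probability at least $1/2$ we have
\[(\log n+\lambda(\sigma))/m+9\le\pi B.\]
For such $\sigma$, the relation \eqref{eq:rel} and the bounds \eqref{eq:upper} and \eqref{eq:lower} give
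\begin{equation}\label{eq:compete}
\rho\le B+\max_{i\ge2}\frac{\rho_i}{a(\sigma x_i)},
\end{equation}
where the maximum is $0$ if $n=1$.

If $\rho\le2B$, then $e\ll n^2\rho^{2\epsilon}$ by \eqref{eq:siegel}, and we are done. So suppose that $\rho>2B$. Since $\rho_i\le\rho$, the inequality \eqref{eq:compete} shows that there is some $i\ge2$ for which $\sigma x_i$ is dominant and $\rho_i\ge\rho-B$. As $\sigma x_1$ is also dominant and $x_i\ne x_1$, we have $\rho_i\ne\rho$. Let $I$ be the set of $i$ with $\rho-B\le\rho_i<\rho$, and let $p_i$ be the probability that $\sigma x_i$ is dominant. We have shown that
\begin{equation}\label{eq:half}
\sum_{i\in I}p_i\ge1/2.
\end{equation}

\subsection{Counting the competing terms}

Let $K_i$ be the CM field of $x_i$, let $f_i$ be its conductor, and put $H_i=K_i[f_i]$ and $f=f_1$. For $\sigma\in\Omega$, the number $\sigma x_i$ is uniformly distributed over
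\[[\Q(x_1,x_i):\Q(x_1)]\ge\tfrac12[H_1H_i:H_1]=\frac{h(\Delta_i)}{[H_1\cap H_i:\Q]}\]
values. At most one of these is dominant. For $i\in I$ we have $\rho_i>\rho/2$, so
\[p_i\ll[H_1\cap H_i:\Q]\,\rho^{\epsilon-1}.\]

Suppose first that $K_i\ne K_1$. Lemma~\ref{lem:A}, with $d=1$ and the field $\Q$, gives $[H_1\cap H_i:\Q]\le2^{3\omega(\Delta_1)+1}\ll\rho^\epsilon$. So these indices contribute $O(n\rho^{2\epsilon-1})$ to \eqref{eq:half}.

Suppose next that $K_i=K_1$. Then $f_i=f-s$ for an integer $s$ with $1\le s\le fB/\rho$. By \eqref{eq:gcd} and \eqref{eq:siegel}, we have $p_i\ll\rho^{2\epsilon}\gcd(f,s)/f$. Each value of $s$ occurs for at most $k$ indices, and $\sum_{1\le s\le T}\gcd(f,s)\le\tau(f)T$ for every $T>0$. So these indices contribute $O(kB\rho^{3\epsilon-1})$.

Since $n\le B$, we conclude from \eqref{eq:half} and \eqref{eq:siegel} that
\[1\ll kB\rho^{3\epsilon-1}\ll kn^2\rho^{5\epsilon}/e.\]
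As $\epsilon$ is arbitrary, this proves Theorem~\ref{thm:short}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
The degree of $x_1$ over $\Qab$ is the order of $\Cl(\Delta_1)^2$. So \eqref{eq:siegel} and \eqref{eq:genus} give $[F(x_1):F]\gg\rho^{1-\epsilon}/\delta$. Now apply Theorem~\ref{thm:short} with $k=n$.
\end{proof}

\section{Sums of arbitrarily many powers}\label{sec:sum}

In this section we prove Theorem~\ref{thm:sum}. Implied constants depend only on $\delta$ and $\epsilon$, and $\epsilon$ is small. Replace $F$ by its Galois closure, and use the notation of Section~\ref{sec:conj} with $d=1$. In particular, $E=F\Qab$ and $t=8[F:\Q]$.

Number the $x_i$ so that $\lvert\Delta_1\rvert$ is maximal. Let $K$ be the CM field of $x_1$, write $\Delta_1=Df^2$, and put
\[\rho=\lvert\Delta_1\rvert^{1/2},\qquad\Gamma=\Gal(K[f]/K),\qquad h=\#\Gamma.\]
We work with finite formal sums $\sum_y\beta_y[y]$ of singular moduli with CM field $K$, where $\beta_y\in E$. The \emph{value} of such a sum is $\sum_y\beta_yy^m$. The group $\mathcal G_K$ acts $E$-linearly on formal sums by $\gamma[y]=[\gamma y]$.

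Let $\xi$ be the sum of the $\alpha_i[x_i]$ for which $x_i$ has CM field $K$. By Proposition~\ref{prop:conj}(1), the value of $\gamma\xi$ is the same for all $\gamma\in A_K$. So $\theta\xi$ has value $0$ for every $\theta$ in the augmentation ideal of $\Z[A_K]$. We will choose $\theta$ so that $\theta\xi$ has few terms, but still has a term of discriminant $\Delta_1$.

\subsection{Finding a character of large conductor}

The part of $\xi$ of discriminant $\Delta_1$ is $\eta[x_1]$, where $\eta\in E[\Gamma]\subset\C[\Gamma]$ is non-zero and has at most $k$ terms. Let $\lVert\eta\rVert$ be the Euclidean norm of its vector of coefficients. As $\chi$ runs over the characters of $\Gamma$, we have
\[\sum_\chi\lvert\chi(\eta)\rvert^2=h\lVert\eta\rVert^2\quad\text{and}\quad\lvert\chi(\eta)\rvert^2\le k\lVert\eta\rVert^2.\]
Hence $\chi(\eta)\ne0$ for at least $h/k$ characters $\chi$. This is the uncertainty principle of \cite{DS}.

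By Lemma~\ref{lem:A}(2), only $O(\rho^\epsilon)$ characters are trivial on the image of $A_K$. If there are more than $h/3k$ of them, then $\rho^{1-2\epsilon}\ll k$, and the theorem holds. So assume that there are at most $h/3k$.

The \emph{conductor} of a character of $\Gamma$ is the least $f'\mid f$ such that it factors through $\Gal(K[f']/K)$. Fix $f'\mid f$ and put $N=\Gal(K[f]/K[f'])$. By Subsection~\ref{subsec:fields}, the group $N$ has $4\omega(f)$ generators. So the number of $\chi$ for which $\chi^t$ is trivial on $N$ is
\[[\Gamma:N^t]=h(Df'^2)\,[N:N^t]\le h(Df'^2)\,t^{4\omega(f)}\ll\rho^{1+2\epsilon}f'/f.\]
Summing over $f'$, we see that, for $R\ge1$, there are $O(\rho^{1+3\epsilon}/R)$ characters $\chi$ for which $\chi^t$ has conductor less than $f/R$. We may therefore choose $R\ll k\rho^{4\epsilon}$ so that there are at most $h/3k$ of them.

It follows that there is a character $\chi$ of $\Gamma$ such that:
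\begin{enumerate}
\item $\chi(\eta)\ne0$;
\item $\chi(\gamma_0)\ne1$ for some $\gamma_0\in A_K$;
\item $\chi^t$ has conductor $f'\ge f/R$.
\end{enumerate}

\subsection{Shortening the relation}

Let $p$ be a prime dividing $f'$. Then $\chi^t$ is non-trivial on $\Gal(K[f']/K[f'/p])$, which is the image of $U_p(f'/p)$. Choose $\nu_p\in\mathcal G_K$ in the image of $U_p(f'/p)$ with $\chi(\nu_p)^t\ne1$, and put $\gamma_p=\nu_p^t$. Then $\chi(\gamma_p)\ne1$, and $\gamma_p\in A_K$ by Lemma~\ref{lem:A}(1). Moreover, $\gamma_p$ fixes $K[u]$ whenever $v_p(u)<v_p(f')$. Define
\[\theta=(\gamma_0-1)\prod_{p\mid f'}(\gamma_p-1)\in\Z[A_K].\]
The formal sum $\theta\xi$ has value $0$. Its part of discriminant $\Delta_1$ is $\theta\eta[x_1]$, which is non-zero because $\chi(\theta)\chi(\eta)\ne0$.

Let $x_i$ have CM field $K$ and conductor $f_i$, so that $f_i\le f$. If $f'\nmid f_i$, then some $\gamma_p$ fixes $x_i$, and hence $\theta[x_i]=0$. So only the conductors $f',2f',\dots,f$ can occur in $\theta\xi$, and there are at most $R$ of these. Each of them accounts for at most
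\[k'=2^{\omega(f)+1}k\ll k\rho^\epsilon\]
terms.

We may now apply Theorem~\ref{thm:short}, over the field $E$, to the non-zero terms of $\theta\xi$. A singular modulus of discriminant $\Delta_1$ has degree $\gg\rho^{1-\epsilon}$ over $E$, by \eqref{eq:orbit}. Therefore
\[\rho^{1-\epsilon}\ll k'(Rk')^2\rho^\epsilon\ll k^5\rho^{12\epsilon}.\]
Since $\lvert\Delta_1\rvert=\rho^2$ and $\epsilon$ is arbitrary, Theorem~\ref{thm:sum} follows. \qed

\section{Primitive elements, Hecke relations and a lower bound}\label{sec:cor}

In this section, $F$ is a number field of degree at most $\delta$, and $c(\delta,\epsilon)$ is the constant of Theorem~\ref{thm:sum}. In the two corollaries, $x_1,\dots,x_n$ are distinct singular moduli, at most $k$ of which have any given discriminant.

For large discriminants, the first corollary extends the primitive element theorems \cite[Theorem~4.1]{FR} and \cite[Theorem~3.4]{Fowler23} from two terms to any number.

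\begin{cor}\label{cor:prim}
Suppose that $\lvert\Delta_i\rvert>c(\delta,\epsilon)(2k)^{10+\epsilon}$ for all $i$. Let $m\in\Z_{>0}$ and $\alpha_1,\dots,\alpha_n\in F^\times$. Then an element of $G_F$ fixes $\sum_i\alpha_ix_i^m$ if and only if it permutes the pairs $(\alpha_i,x_i)$. In particular, if conjugate $x_i$ have distinct coefficients $\alpha_i$, then
\[F(\alpha_1x_1^m+\dots+\alpha_nx_n^m)=F(x_1,\dots,x_n).\]
\end{cor}

\begin{proof}
If $\sigma\in G_F$ fixes the sum, then $\sum_i\alpha_i((\sigma x_i)^m-x_i^m)=0$. This relation involves at most $2k$ singular moduli of each discriminant. By Theorem~\ref{thm:sum}, every coefficient vanishes once equal singular moduli are collected. The remaining assertions are clear.
\end{proof}

Next we consider equations in separated variables. For $r\ge1$, there is a polynomial $J_r\in\Q[X]$ of degree $r$ such that
\begin{equation}\label{eq:hecke}
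J_r(j(z))=\sum_{uv=r}\ \sum_{0\le w<v}j\Big(\frac{uz+w}{v}\Big).
\end{equation}
For $x=j(z)$, let $T_r[x]$ be the right hand side, read as a formal sum. A polynomial $P$ can be written uniquely as $\beta_0+\sum_{r\ge1}\beta_rJ_r$, and we put $T_P[x]=\sum_{r\ge1}\beta_rT_r[x]$. The next result says that, apart from singular moduli of bounded discriminant, the Hecke relations \eqref{eq:hecke} account for all solutions.

\begin{cor}\label{cor:hecke}
Let $P_1,\dots,P_n$ be polynomials of degree at most $m$ with coefficients in $F\Qab$. If $P_1(x_1)+\dots+P_n(x_n)=0$, then the formal sum $\sum_iT_{P_i}[x_i]$ is supported on singular moduli with
\[\lvert\Delta\rvert\le c(\delta,\epsilon)(km^4)^{10+\epsilon}.\]
\end{cor}

\begin{proof}
For each $i$, the sums $T_1[x_i],\dots,T_m[x_i]$ have at most $m^2$ terms in total. Each term $y$ is joined to $x_i$ by an isogeny of degree at most $m$. So $y$ has the same CM field as $x_i$, and the ratio of their conductors is a fraction whose numerator and denominator are at most $m$. The discriminant of $y$ thus leaves at most $m^2$ possibilities for $\Delta_i$.

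Hence $\sum_iT_{P_i}[x_i]=\sum_y\beta_y[y]$ has at most $km^4$ terms of each discriminant. By \eqref{eq:hecke}, we have $\sum_y\beta_yy\in F\Qab$. Now apply Theorem~\ref{thm:sum} with exponent $1$.
\end{proof}

The sum of all the singular moduli of one discriminant shows that the exponents of $k$ in Theorem~\ref{thm:sum} and of $n$ in Corollary~\ref{cor:poly} must be at least $2$. Mixing two discriminants shows that they must be at least $4$.

\begin{prop}\label{prop:lower}
Let $K=\Q(\sqrt{-7})$, let $\ell$ be a sufficiently large prime, and let $m\in\Z_{>0}$. There is a $K$-linear relation among the $m$th powers of at most $2\ell+1$ distinct singular moduli in which a singular modulus of discriminant $-7\ell^4$ has non-zero coefficient.
\end{prop}

\begin{proof}
By the class number formula \cite[Theorem~7.24]{Cox}, we have $[K[\ell]:K]\le\ell+1$ and $[K[\ell^2]:K[\ell]]=\ell$. Let $x$ be the dominant singular modulus of discriminant $-7\ell^2$. By \eqref{eq:upper} and \eqref{eq:lower}, the matrix $((\gamma^{-1}\gamma'x)^m)$, indexed by $\gamma,\gamma'\in\Gal(K[\ell]/K)$, is strictly diagonally dominant when $\ell$ is large. So the conjugates of $x^m$ form a $K$-basis of $K[\ell]$.

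Let $y$ be a singular modulus of discriminant $-7\ell^4$. The trace of $y^m$ from $K[\ell^2]$ to $K[\ell]$ is the sum of the $m$th powers of $\ell$ distinct conjugates of $y$. Writing it in this basis gives the relation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andre} Y.~Andr\'e, \emph{Finitude des couples d'invariants modulaires singuliers sur une courbe alg\'ebrique plane non modulaire}, J. Reine Angew. Math. \textbf{505} (1998).

\bibitem{BGT} Yu.~Bilu, S.~Gun, and E.~Tron, \emph{Effective multiplicative independence of three singular moduli}, Algebra Number Theory \textbf{20} (2026).

\bibitem{BK} Yu.~Bilu and L.~K\"uhne, \emph{Linear equations in singular moduli}, Int. Math. Res. Not. IMRN (2020).

\bibitem{BMZ} Yu.~Bilu, D.~Masser, and U.~Zannier, \emph{An effective ``theorem of Andr\'e'' for CM-points on a plane curve}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013).

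\bibitem{Binyamini} G.~Binyamini, \emph{Some effective estimates for Andr\'e--Oort in $Y(1)^n$}, J. Reine Angew. Math. \textbf{767} (2020).

\bibitem{Cox} D.~A.~Cox, \emph{Primes of the form $x^2+ny^2$}, 2nd ed., Wiley, 2013.

\bibitem{DS} D.~L.~Donoho and P.~B.~Stark, \emph{Uncertainty principles and signal recovery}, SIAM J. Appl. Math. \textbf{49} (1989).

\bibitem{DZ} R.~Dvornicich and U.~Zannier, \emph{On sums of roots of unity}, Monatsh. Math. \textbf{129} (2000).

\bibitem{Edixhoven} B.~Edixhoven, \emph{Special points on the product of two modular curves}, Compositio Math. \textbf{114} (1998).

\bibitem{FR} B.~Faye and A.~Riffaut, \emph{Fields generated by sums and products of singular moduli}, J. Number Theory \textbf{192} (2018).

\bibitem{Fowler23} G.~Fowler, \emph{Equations in three singular moduli: the equal exponent case}, J. Number Theory \textbf{243} (2023); arXiv:2105.12696.

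\bibitem{Fowler24} G.~Fowler, \emph{Some uniform effective results on Andr\'e--Oort for sums of powers in $\C^n$}, arXiv:2405.06456.

\bibitem{Fowler26} G.~Fowler, \emph{A uniform effective Andr\'e--Oort result}, arXiv:2609.18934.

\bibitem{Kerr} B.~Kerr, \emph{A simpler proof that there are no Landau--Siegel zeros}, arXiv:2610.21099.

\bibitem{Kuhne12} L.~K\"uhne, \emph{An effective result of Andr\'e--Oort type}, Ann. of Math. (2) \textbf{176} (2012).

\bibitem{Kuhne21} L.~K\"uhne, \emph{Intersections of class fields}, Acta Arith. \textbf{198} (2021).

\bibitem{Mann} H.~B.~Mann, \emph{On linear relations between roots of unity}, Mathematika \textbf{12} (1965).

\bibitem{OAISiegel} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint, 1 October 2026.

\bibitem{OAIZP} OpenAI, \emph{Effective Zilber--Pink for mixed Shimura varieties}, preprint, 11 December 2026.

\bibitem{Pila} J.~Pila, \emph{O-minimality and the Andr\'e--Oort conjecture for $\C^n$}, Ann. of Math. (2) \textbf{173} (2011).

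\bibitem{PT} J.~Pila and J.~Tsimerman, \emph{Multiplicative relations among singular moduli}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017).

\bibitem{RS} M.~Rosen and J.~H.~Silverman, \emph{On the independence of Heegner points associated to distinct quadratic imaginary fields}, J. Number Theory \textbf{127} (2007).

\bibitem{Scanlon} T.~Scanlon, \emph{Automatic uniformity}, Int. Math. Res. Not. (2004).

\end{thebibliography}

\end{document}
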